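\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Sc}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title[Reduced volume and pseudolocality]{Reduced volume and pseudolocality for complete Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E20; Secondary 58J35}
\keywords{Ricci flow, pseudolocality, strong uniqueness, reduced volume}

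\begin{abstract}
We give a short proof of the uniform pseudolocality theorem of Huang and Peng, which assumes no curvature bound along the flow. The main step is a maximum principle argument. It shows that on a complete Ricci flow with scalar curvature bounded below, curves of bounded $\cL$-length issuing from a given point stay in a compact set. Perelman's reduced volume is therefore available on every such flow. The curvature estimate then follows from the Euclidean logarithmic Sobolev inequality and a Taylor expansion. The proof uses neither entropy monotonicity nor a compactness theorem for Ricci flows.
\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Ricci flow \cite{Ham82} is the equation
\[
\partial_tg=-2\Ric_g .
\]
On a noncompact manifold, a smooth complete solution is not known in advance to obey any curvature bound at spatial infinity. One would like to derive such a bound from the initial metric alone.

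Perelman \cite[Section~10]{Per} proved that on a closed manifold, curvature stays controlled for a definite time in an almost Euclidean region. This pseudolocality theorem was extended to complete flows of bounded curvature by Chau, Tam and Yu \cite{CTY}, and was recast in terms of local entropy by Wang \cite{Wang}. Without a curvature bound, Chen \cite{Chen} obtained local estimates in dimensions two and three. Cheng and Zhang \cite{CZ} treated all dimensions by means of the reduced volume. They assumed a global almost Euclidean isoperimetric inequality and that the flow is \emph{$\cL$-complete}, meaning that minimizing $\cL$-geodesics exist and stay in a compact set when their endpoints do. Recently, Huang and Peng \cite[Theorem~1.1]{HP1} proved the following theorem, which asks nothing of the flow beyond smoothness and completeness.

\begin{theorem}[Uniform pseudolocality]\label{thm:main}
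For $n\ge2$, $\alpha>0$, $K\ge0$ and $i_0>0$ there exists $\hat T=\hat T(n,\alpha,K,i_0)>0$ such that the following holds. If $(M^n,g(t))$, $t\in[0,T]$, is a smooth complete Ricci flow whose initial metric $g_0$ satisfies
\begin{equation}\label{eq:initial}
\Ric_{g_0}\ge-K\quad\text{and}\quad\inj_{g_0}\ge i_0\quad\text{on }M,
\end{equation}
then $|\Rm|_{g(t)}\le\alpha/t$ on $M\times(0,\min\{\hat T,T\}]$.
\end{theorem}

The proof in \cite{HP1} establishes the monotonicity of Perelman's $\mathcal W$-entropy on such flows. This requires a detailed study of the finiteness and time regularity of several integrals against a conjugate heat solution. It is followed by a blow-up argument, which uses noncollapsing, Hamilton's compactness theorem and Cheng's entropy rigidity theorem. The sequel \cite{HP2} builds on those integral estimates to prove a differential Harnack inequality and a local version of the theorem.

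In this paper, we prove Theorem~\ref{thm:main} without any of these tools. Our main observation is that $\cL$-completeness is automatic once the initial scalar curvature is bounded below. We do not reprove the entropy monotonicity of \cite{HP1} or the local theorem of \cite{HP2}. As in \cite{HP1}, the theorem has the following consequences, the last of which answers a question of Chen \cite{Chen}.

\begin{corollary}[Strong uniqueness]\label{cor:unique}
Two complete Ricci flows on $[0,T]$ with the same initial metric $g_0$ satisfying \eqref{eq:initial} agree up to time $\min\{\hat T(n,1,K,i_0),T\}$. If $g_0$ is also Ricci-flat, they are stationary on $[0,T]$. A complete Ricci flow starting from a flat metric is stationary.
\end{corollary}

\medskip
\noindent\textbf{Strategy of the proof.}
Suppose that the scalar curvature satisfies $\Sc\ge-K_*$, and let $(\gamma,t)$ be a space-time path running backward in time from $(p,t_0)$ to $(y,t_1)$. In Proposition~\ref{prop:distance} we show that
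\begin{equation}\label{eq:intro}
d_{g(t_1)}(p,y)\le C_p+2\int\Bigl(|\gamma'|+2\sqrt{\Sc+K_*}\,|t'|\Bigr).
\end{equation}
The time derivative of the distance function involves the Ricci curvature, which we cannot control. We therefore replace the distance function at time $t_1$ by a solution $\phi$ of the heat equation. The maximum principle bounds $|\nabla\phi|$ by a constant, and $-\partial_t\phi$ by $2\sqrt{\Sc+K_*}$ plus an integrable function of time. Integrating along the path gives \eqref{eq:intro}.

Since the right side of \eqref{eq:intro} is controlled by the $\cL$-length, the reduced volume has its usual properties. Let $\cV(p,t)$ be the reduced volume of the initial slice, based at $(p,t)$. The logarithmic Sobolev inequality in a single chart shows that $\cV(p,t)$ is close to $1$ for small $t$. On the other hand, if $|\Rm|\le r^{-2}$ on the backward parabolic ball of radius $r$ at $(p,t)$, then a Taylor expansion gives
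\[
r^2|\Rm|(p,t)\le C(n)\bigl(1-\cV(p,t)\bigr)^{1/10}.
\]
If the theorem failed, this would produce a chain of points with curvature tending to infinity. By \eqref{eq:intro} the chain stays in a compact set, which is impossible.

Several ingredients come from earlier work. The maximum principle of Lemma~\ref{lem:max} is Chen's \cite{Chen}. Bamler and Zhang \cite{BZ1,BZ2} bounded the time derivative of a heat solution by the scalar curvature, and used this to control distances on closed flows. The auxiliary function $w_\lambda$ in Lemma~\ref{lem:heat} is taken from \cite[Lemma~2.7]{HP1}, see also \cite[Lemma~3.1]{HP2}. The bounds there involve the initial Laplacian, which we must avoid. The lower bound for $\cV$ localizes the argument of Cheng and Zhang \cite[Section~4]{CZ}. For earlier $\varepsilon$-regularity theorems for the reduced volume, see \cite{Ni,CZ2}. Our expansion is an analogue of Gray's for the volume of small balls \cite{Gray}, and the selection of points is a variant of Perelman's \cite[Section~10]{Per}. To our knowledge, the estimate \eqref{eq:intro} and the resulting $\cL$-completeness are new.

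\medskip
\noindent\textbf{AI disclosure statement.}
The proofs and the text of this paper were produced by an AI model.

\medskip
All manifolds are connected and have no boundary. Flows are smooth up to the endpoints of their time interval, and a flow is complete if each time slice is. We write $\Box=\partial_t-\Delta_{g(t)}$, and $\Rm(Y,X,X,Y)$ is the sectional curvature when $X,Y$ are orthonormal. We use the standard identity $\Box\Sc=2|\Ric|^2$ and, for solutions of $\Box\phi=0$,
\begin{equation}\label{eq:bochner}
\Box|\nabla\phi|^2=-2|\nabla^2\phi|^2,\qquad
\Box\Delta\phi=2\langle\Ric,\nabla^2\phi\rangle .
\end{equation}

Section~\ref{sec:heat} proves \eqref{eq:intro}, and Section~\ref{sec:reduced} sets up the reduced volume. Theorem~\ref{thm:main} is proved in Section~\ref{sec:pseudo} and Corollary~\ref{cor:unique} in Section~\ref{sec:unique}.

\section{Heat equations and a distance estimate}\label{sec:heat}

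In this section $(M^n,g(t))$, $t\in[0,T]$, is a complete Ricci flow. We fix $p\in M$ and write $d_t(x)=d_{g(t)}(p,x)$.

\subsection{A maximum principle}

The function $d_t(x)$ is continuous and proper on $M\times[0,T]$. Indeed, for $t$ near $t_0$ the metrics $g(t)$ and $g(t_0)$ are uniformly close on the compact ball $\overline B_{g(t_0)}(p,2r)$, which therefore contains $\overline B_{g(t)}(p,r)$.

Choose $r_0>0$ so small that on $\{d_t\le r_0\}$ the function $d_t^2$ is smooth and $\Ric\le(n-1)r_0^{-2}$. Under this local Ricci bound, Perelman's lemma \cite[Lemma~8.3(a)]{Per} states that $\Box d_t\ge-\frac53(n-1)r_0^{-1}$ on $\{d_t\ge r_0\}$ in the barrier sense. Hence, for a large constant $A$, the proper function
\[
\rho:=\sqrt{1+d_t^2}+At
\]
satisfies
\begin{equation}\label{eq:rho}
\Box\rho\ge1,\qquad|\nabla\rho|\le1
\end{equation}
in the barrier sense. That is, at each point $\rho$ is touched from above by a smooth function which satisfies \eqref{eq:rho} at that point.

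\begin{lemma}[Chen]\label{lem:max}
Let $0\le t_1<T$ and $\beta>0$. Let $w$ be smooth on $M\times[t_1,T]$, with $\Box w\le-\beta w^2$ wherever $w>0$. Then $w\le1/(\beta(t-t_1))$ for $t>t_1$. If moreover $w(\cdot,t_1)\le m$ for some $m\ge0$, then $w\le m$.
\end{lemma}

\begin{proof}
Fix $r>0$, and let $b>0$ be any number with $w(\cdot,t_1)\le1/b$ on the compact set $\{\rho(\cdot,t_1)\le r\}$. On $\{\rho<r\}$ put
\[
W_1=\frac1{b+\beta(t-t_1)},\qquad W_2=\frac6{\beta(r-\rho)^2},\qquad W=W_1+W_2 .
\]
By \eqref{eq:rho}, $\Box W\ge-\beta(W_1^2+W_2^2)>-\beta W^2$ in the barrier sense. We have $w<W$ at $t=t_1$ and near $\{\rho=r\}$. At a first point where $w=W$, we would get $\Box w>-\beta w^2$, which is excluded. So $w<W$. The first claim follows on letting $b\to0$ and then $r\to\infty$. For the second, take any $b$ with $1/b>m$ and let $r\to\infty$.
\end{proof}

Since $\Box(-\Sc)\le-\frac2n\Sc^2$, a bound $\Sc\ge-K_*$ with $K_*\ge0$ is preserved by the flow. We assume this bound for the rest of this section and in Section~\ref{sec:reduced}.

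\subsection{The heat equation and space-time paths}

\begin{lemma}\label{lem:heat}
Let $0\le t_1<T$, and let $\phi_1\in C_c^\infty(M)$ satisfy $\phi_1\le\rho(\cdot,t_1)$ and $|\nabla\phi_1|_{g(t_1)}\le\frac23$. Then there is a smooth solution of $\Box\phi=0$ on $M\times[t_1,T]$ with $\phi(\cdot,t_1)=\phi_1$ and
\[
\phi\le\rho,\qquad|\nabla\phi|\le1,\qquad
-\partial_t\phi\le2\sqrt{\Sc+K_*+\frac n{t-t_1}} .
\]
\end{lemma}

\begin{proof}
Choose $N>0$ with $|\phi_1|\le N$. Solve the heat equation with initial value $\phi_1$ and zero boundary values on an exhaustion of $M$ by smooth bounded domains, or on $M$ itself if it is compact. By the ordinary maximum principle and \eqref{eq:rho}, these solutions lie in $[-N,N]$ and below $\rho$. By local parabolic estimates, a subsequence converges in $C^\infty_{\rm loc}(M\times[t_1,T])$ to a solution $\phi$ with the same bounds.

For $w=(8N^2+\phi^2)|\nabla\phi|^2$, \eqref{eq:bochner} gives
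\begin{align*}
\Box w&=-2|\nabla\phi|^4-2(8N^2+\phi^2)|\nabla^2\phi|^2-8\phi\,\nabla^2\phi(\nabla\phi,\nabla\phi)\\
&\le-|\nabla\phi|^4\le-(9N^2)^{-2}w^2 .
\end{align*}
Since $w(\cdot,t_1)\le4N^2$, Lemma~\ref{lem:max} yields $w\le4N^2$. Thus $|\nabla\phi|\le1$.

For a constant $\lambda>0$, set
\[
w_\lambda=-\Delta\phi-\lambda(\Sc+K_*)-\lambda^{-1}(1-|\nabla\phi|^2)\le-\Delta\phi .
\]
Wherever $w_\lambda>0$,
\[
\Box w_\lambda=-2\langle\Ric,\nabla^2\phi\rangle-2\lambda|\Ric|^2-\frac2\lambda|\nabla^2\phi|^2
\le-\frac{|\nabla^2\phi|^2}\lambda\le-\frac{w_\lambda^2}{n\lambda}.
\]
Lemma~\ref{lem:max} gives $w_\lambda\le n\lambda/(t-t_1)$, so
\[
-\partial_t\phi=-\Delta\phi\le\lambda\Bigl(\Sc+K_*+\frac n{t-t_1}\Bigr)+\frac1\lambda .
\]
Minimizing over $\lambda$ at each point completes the proof.
\end{proof}

\begin{proposition}\label{prop:distance}
Let $\sigma\mapsto(\gamma(\sigma),t(\sigma))$ be an absolutely continuous path in $M\times[0,T]$ from $(p,t_0)$ to $(y,t_1)$, with $t(\sigma)$ nonincreasing. Then
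\[
d_{t_1}(y)\le C_p+2\int\Bigl(|\gamma'|_{g(t)}+2\sqrt{\Sc+K_*}\,|t'|\Bigr)d\sigma,
\]
where $C_p=3+2AT+8\sqrt{nT}$ does not depend on the path.
\end{proposition}

\begin{proof}
The case $t_1=t_0$ is trivial, so let $t_1<t_0$. The function $\frac12\bigl(d_{t_1}(y)-d_{g(t_1)}(y,\cdot)\bigr)_+$ has compact support, is $\frac12$-Lipschitz for $g(t_1)$, and is at most $\frac12d_{t_1}$. Approximate it to within $\frac12$ by $\phi_1\in C_c^\infty(M)$ with $|\nabla\phi_1|_{g(t_1)}\le\frac23$. Then $\phi_1\le\frac12(d_{t_1}+1)\le\rho(\cdot,t_1)$. Let $\phi$ be given by Lemma~\ref{lem:heat}. We have
\[
\phi(y,t_1)\ge\tfrac12(d_{t_1}(y)-1),\qquad\phi(p,t_0)\le\rho(p,t_0)\le1+AT .
\]
Since $t'\le0$, integrating the derivative of $\phi$ along the path gives
\[
\phi(y,t_1)-\phi(p,t_0)\le\int\Bigl(|\gamma'|+2\sqrt{\Sc+K_*}\,|t'|\Bigr)d\sigma
+2\int_{t_1}^{t_0}\sqrt{\frac n{t-t_1}}\,dt .
\]
The last term is at most $4\sqrt{nT}$, and the result follows.
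\end{proof}

\section{Perelman's reduced distance and reduced volume}\label{sec:reduced}

\subsection{Minimizing curves}

We take $(p,T)$ as base point and use the parameter $s=\sqrt{T-t}$, so that $\partial_sg=4s\Ric$. The $\cL$-length \cite[Section~7]{Per} of a curve $\gamma:[0,s]\to M$ of finite energy with $\gamma(0)=p$ is
\[
\cL(\gamma)=\int_0^s\Bigl(\tfrac12|\gamma'|^2+2\sigma^2\Sc\Bigr)d\sigma ,
\]
where the integrand is evaluated at $(\gamma(\sigma),T-\sigma^2)$. Let $L(y,s)$ be the infimum of $\cL$ over such curves with $\gamma(s)=y$. The reduced distance is $\ell=L/(2s)$, and it satisfies $\ell\ge-K_*T$.

\begin{lemma}\label{lem:confine}
For each $b\in\mathbb R$, all curves from $p$ with $\cL(\gamma)\le b$ lie in one compact subset of $M$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:distance} to the initial segments of $\gamma$, with $t=T-\sigma^2$. Its integrand satisfies
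\[
0\le|\gamma'|+4\sigma\sqrt{\Sc+K_*}\le\tfrac12|\gamma'|^2+2\sigma^2(\Sc+K_*)+\tfrac52 .
\]
Thus $d_{T-\sigma^2}(\gamma(\sigma))\le2b+C$ for all $\sigma$, with $C$ independent of $\gamma$. The claim follows because $d_t$ is proper on $M\times[0,T]$.
\end{proof}

The initial point may also range over a compact set, since we can first join it to $p$ at a fixed time. So the flow is $\cL$-complete in the sense of \cite{CZ}.

Critical points of $\cL$ satisfy
\begin{equation}\label{eq:geodesic}
\nabla_XX=2s^2\nabla\Sc-4s\Ric(X),\qquad X=\gamma' .
\end{equation}
Let $\gamma_v$ be the solution with $\gamma_v(0)=p$ and $\gamma_v'(0)=v$, and put $\Phi_s(v)=\gamma_v(s)$ where this is defined. Let $D_s\subset T_pM$ be the set of $v$ for which $\gamma_v|_{[0,s]}$ is the unique minimizer to its endpoint and $d_v\Phi_s$ is invertible. The next lemma is classical, see \cite{Ye} and \cite[Section~3.1]{CZ}. We recall why Lemma~\ref{lem:confine} is all that it needs.

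\begin{lemma}\label{lem:standard}
For $0<s\le\sqrt T$, the following hold.
\begin{enumerate}
\item[(i)] $L(\cdot,s)$ is locally semiconcave, and hence locally Lipschitz.
\item[(ii)] $\Phi_s$ maps $D_s$ diffeomorphically onto an open set of full measure, and $D_s\subset D_\sigma$ for $0<\sigma<s$.
\item[(iii)] If $v\in D_s$, then $L$ is smooth near $(\gamma_v(s),s)$. There $\nabla L$ is the final velocity $X$ of the minimizer, and
\begin{equation}\label{eq:HJ}
\partial_sL+\tfrac12|\nabla L|^2=2s^2\Sc .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(y,s)$ range over a compact subset of $M\times(0,\sqrt T]$. Then $L$ is bounded above, so almost minimizing curves lie in a fixed compact set by Lemma~\ref{lem:confine}. The direct method gives minimizers, which solve \eqref{eq:geodesic}. Their energies are bounded, and hence so are their speeds, by \eqref{eq:geodesic} and Gronwall's inequality.

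Deforming the last part of a minimizer in a chart gives an upper support function for $L(\cdot,s)$ at $y$, with gradient $X$ and uniformly bounded $C^2$ norm. This proves (i). It also shows that the minimizer is unique wherever $L(\cdot,s)$ is differentiable. By the theorems of Rademacher and Sard, $\Phi_s(D_s)$ has full measure.

Let $v\in D_s$. By uniqueness and the bound on speeds, minimizers ending near $(\gamma_v(s),s)$ have initial velocity near $v$. By the inverse function theorem, they are unique and depend smoothly on the endpoint. So $D_s$ is open, $\Phi_s$ is a diffeomorphism on it, and (iii) follows from the first variation formula. Finally, an initial segment of a unique minimizer is a unique minimizer, and by Jacobi's necessary condition a minimizer has no interior conjugate point. Hence $D_s\subset D_\sigma$.
\end{proof}

\subsection{Monotonicity}

Where $L$ is smooth, define
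\begin{align*}
E&=\nabla^2L+2s\Ric-\frac gs,\\
Q&=s\Delta L-\tfrac14|\nabla L|^2+s^2\Sc+\frac L{2s}-n
=s^2\bigl(2\Delta\ell-|\nabla\ell|^2+\Sc\bigr)+\ell-n .
\end{align*}
For $v\in D_s$, put
\[
\cJ(v,s)=(4\pi s^2)^{-n/2}e^{-\ell(\gamma_v(s),s)}\,|\det d_v\Phi_s|,\qquad
\cJ_0(v)=(4\pi)^{-n/2}e^{-|v|^2/4}.
\]
The determinant is taken with respect to $g(T)$ and $g(T-s^2)$. We need Perelman's inequalities in the following exact form. A prime denotes the derivative in $s$ along $\gamma_v$.

\begin{lemma}\label{lem:identities}
Along $\gamma_v$, for as long as $v\in D_s$, we have
\begin{equation}\label{eq:identities}
(\log\cJ)'=\frac Qs,\qquad(sQ)'=-s^2|E|^2 .
\end{equation}
As $s\to0$, the tensor $E$ stays bounded, $Q\to0$ and $\cJ\to\cJ_0$. In particular $Q\le0$, and $\cJ$ is nonincreasing and at most $\cJ_0$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
L'&=\tfrac12|X|^2+2s^2\Sc,\\
(|X|^2)'&=-4s\Ric(X,X)+4s^2\langle\nabla\Sc,X\rangle,\\
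\Sc'&=-2s\Delta\Sc-4s|\Ric|^2+\langle\nabla\Sc,X\rangle,\\
(\Delta L)'&=2s^2\Delta\Sc-|\nabla^2L|^2-\Ric(X,X)-4s\langle\Ric,\nabla^2L\rangle .
\end{align*}
The last line follows from \eqref{eq:HJ}, Bochner's formula and $\partial_s\Delta=\Delta\partial_s-4s\langle\Ric,\nabla^2\,\cdot\,\rangle$. Since $\partial_s\Phi_s=\nabla L\circ\Phi_s$, we also have $(\log|\det d_v\Phi_s|)'=\Delta L+2s\Sc$. Together with the formula for $L'$, this gives the first identity. In $(sQ)'$ the terms in $\Delta\Sc$, $\langle\nabla\Sc,X\rangle$, $\Ric(X,X)$ and $|X|^2$ cancel, leaving
\[
(sQ)'=-s^2|\nabla^2L+2s\Ric|^2+2s(\Delta L+2s\Sc)-n=-s^2|E|^2 .
\]

In normal coordinates of $g(T)$ at $p$, $\Phi_s(v)=sv+O(s^2)$ and $\partial_s\Phi_s(v)=v+O(s)$, and both expansions may be differentiated in $v$. Hence $d_v\Phi_s=sI+O(s^2)$, $\nabla^2L=g/s+O(1)$ and $L=\frac s2|v|^2+O(s^2)$. The limits follow.
\end{proof}

By Lemmas~\ref{lem:standard} and~\ref{lem:identities}, the reduced volume
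\[
V(s):=\int_M(4\pi s^2)^{-n/2}e^{-\ell(\cdot,s)}\,d\mu_{g(T-s^2)}=\int_{D_s}\cJ(v,s)\,dv
\]
is nonincreasing in $s$ and at most $\int\cJ_0\,dv=1$. We write
\[
\cV(p,T):=V(\sqrt T).
\]
For $t\in(0,T]$, we define $\cV(x,t)$ in the same way from the flow on $[0,t]$. This quantity is invariant under parabolic rescaling.

\section{Uniform pseudolocality}\label{sec:pseudo}

In this section, $c$ and $C$ denote positive constants that depend only on $n$.

\subsection{Reduced volume of the initial slice}

We use the Euclidean logarithmic Sobolev inequality \cite{Gross}: if $\psi$ is Lipschitz and compactly supported in $\mathbb R^n$ with $\int\psi^2dx=1$, then for every $T>0$,
\[
\int\bigl(4T|D\psi|^2-\psi^2\log\psi^2\bigr)dx\ge n+\frac n2\log(4\pi T).
\]
If $f$ is continuous and $\psi$ vanishes outside a bounded set $U$, then Jensen's inequality gives $-\int\psi^2\log\psi^2\le\int f\psi^2+\log\int_Ue^{-f}$. Dropping the normalization, we obtain
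\begin{equation}\label{eq:LSI}
\log\int_U(4\pi T)^{-n/2}e^{-f}dx\ge n-\frac{\int(4T|D\psi|^2+f\psi^2)\,dx}{\int\psi^2\,dx}.
\end{equation}

\begin{lemma}\label{lem:lower}
For every $\delta\in(0,1)$ there exists $T_0(n,K,i_0,\delta)>0$ such that $\cV(p,T)\ge1-\delta$ for every $p\in M$ and every complete Ricci flow on $[0,T]$ which satisfies \eqref{eq:initial} and $T\le T_0$.
\end{lemma}

\begin{proof}
We take $K_*=nK$. All quantities below refer to $g_0$, and $\ell=\ell(\cdot,\sqrt T)$. Since $\ell$ is locally semiconcave, the singular part of its distributional Laplacian is nonpositive. So the inequality $Q\le0$, which holds almost everywhere, also holds in the sense of distributions. Let $\eta$ be Lipschitz with compact support, and put $\psi=\eta e^{-\ell/2}$. Testing $Q\le0$ against $\psi^2$ gives
\begin{equation}\label{eq:test}
\int_M\bigl(4T|\nabla\psi|^2+(T\Sc+\ell-n)\psi^2\bigr)d\mu\le4T\int_M|\nabla\eta|^2e^{-\ell}\,d\mu .
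\end{equation}

Fix $\Lambda>1$. By Anderson and Cheeger \cite[Theorem~0.3]{AC}, the bounds \eqref{eq:initial} give $a=a(n,K,i_0,\Lambda)>0$ such that every ball of radius $2a$ has coordinates in which $\Lambda^{-1}g_{\rm E}\le g_0\le\Lambda g_{\rm E}$. We may assume $Ka^2\le1$. Let $\eta_z=(a-d(z,\cdot))_+$. By Fubini's theorem and the Bishop--Gromov inequality,
\begin{align*}
\int_M\int_{B(z,a)}e^{-\ell}\,d\mu\,d\mu(z)
&=\int_Me^{-\ell(y)}\Vol B(y,a)\,d\mu(y)\\
&\le C\int_Me^{-\ell(y)}\Vol B(y,a/2)\,d\mu(y)\\
&\le Ca^{-2}\int_M\int_M\eta_z^2e^{-\ell}\,d\mu\,d\mu(z).
\end{align*}
These integrals are finite because $\cV\le1$ and $\Vol B(y,a)\le Ca^n$. Hence, for some $z$, the function $\eta=\eta_z$ satisfies $\int|\nabla\eta|^2e^{-\ell}\le Ca^{-2}\int\psi^2$. With $f=\ell+K_*T\ge0$, \eqref{eq:test} becomes
\[
\int_M\bigl(4T|\nabla\psi|^2+f\psi^2\bigr)d\mu\le\bigl(n+2K_*T+CTa^{-2}\bigr)\int_M\psi^2\,d\mu .
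\]
All the integrands are nonnegative. So the same inequality holds for the Euclidean metric of the chart at $z$, with an extra factor $\Lambda^{n+1}$ on the right. Also, $e^{-f}dx\le\Lambda^{n/2}e^{-\ell}d\mu$. Now \eqref{eq:LSI} gives
\[
\log\cV(p,T)\ge n-\frac n2\log\Lambda-\Lambda^{n+1}\bigl(n+2K_*T+CTa^{-2}\bigr).
\]
Choose $\Lambda$ close to $1$, and then $T_0$ small.
\end{proof}

\subsection{Curvature at the base point}

For $0<r\le\sqrt t$, let
\[
P(x,t,r)=\overline B_{g(t)}(x,r)\times[t-r^2,t].
\]

\begin{proposition}\label{prop:gap}
Let $g(t)$, $t\in[0,T]$, be a complete Ricci flow with scalar curvature bounded below, and let $0<r\le\sqrt T$. If $|\Rm|\le r^{-2}$ on $P(p,T,r)$, then
\[
r^2|\Rm|(p,T)\le C\bigl(1-\cV(p,T)\bigr)^{1/10}.
\]
\end{proposition}

\begin{proof}
Rescale so that $r=1$. Shi's local derivative estimates \cite{Shi}, see also \cite[Section~13]{Ham95}, give $|\nabla\Rm|+|\nabla^2\Rm|\le C$ on $P(p,T,c)$. By \eqref{eq:geodesic}, there is $s_0(n)\in(0,1)$ such that for $|v|\le1$ and $s\le s_0$, the curve $\gamma_v$ stays in this region with $|X|\le2$. We decrease $s_0(n)$ below when needed. The constants in the $O$-terms of this proof depend only on $n$.

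Let $s\le s_0$, and let $v\in D_s$ with $|v|\le1$. Write tensors along $\gamma_v$ as matrices in an orthonormal frame $e_i$ solving $\nabla_Xe_i=-2s\Ric(e_i)$. The components of $X$ and $\Rm$ in this frame have bounded derivatives. Take the Hessian of \eqref{eq:HJ}, and note that $\partial_s$ of the Christoffel symbols is $O(s)$. For $B=\nabla^2L$ this gives
\[
B'=-B^2-2s(\Ric B+B\Ric)-\Rm(\cdot,X,X,\cdot)+O(s).
\]
Since $(2s\Ric)'=2\Ric+O(s)$ and $B+2s\Ric=I/s+E$, we obtain
\[
E'+\frac2sE+E^2=\cH(v)+O(s),\qquad
\cH(v):=\bigl(2\Ric-\Rm(\cdot,v,v,\cdot)\bigr)\big|_{(p,T)} .
\]
As $E$ is bounded near $s=0$, integration yields
\[
s^2E(s)=\int_0^s\sigma^2\bigl(\cH(v)-E^2+O(\sigma)\bigr)d\sigma .
\]
This shows first that $E\to0$ as $s\to0$, and then that $|E|\le Cs$ for as long as $|E|\le1$. For $s_0$ small, $|E|\le Cs$ therefore holds throughout, and so $E=\frac s3\cH(v)+O(s^2)$. Integrating \eqref{eq:identities}, we find
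\[
Q=-\frac{s^4}{45}|\cH(v)|^2+O(s^5),\qquad
\frac{\cJ(v,s)}{\cJ_0(v)}=1-\frac{s^4}{180}|\cH(v)|^2+O(s^5).
\]

Set $\cJ(v,s)=0$ for $v\notin D_s$. Then $\cJ\le\cJ_0$ on $T_pM$. For $s_0$ small, we have $1-\cJ/\cJ_0\ge\frac{s^4}{180}|\cH(v)|^2-Cs^5$ on the whole unit ball. Hence
\[
1-\cV(p,T)\ge1-V(s)\ge\int_{|v|\le1}(\cJ_0-\cJ)\,dv
\ge cs^4\int_{|v|\le1}|\cH(v)|^2dv-Cs^5 .
\]
If $\cH$ vanishes on the unit ball, then $\Ric=0$ by taking $v=0$, and so all sectional curvatures vanish. The last integral is thus a positive definite quadratic form on algebraic curvature tensors, and it is at least $c|\Rm|^2(p,T)$. If $\Rm(p,T)\ne0$, take $s$ to be a small dimensional multiple of $|\Rm|^2(p,T)\le1$. This gives $1-\cV(p,T)\ge c|\Rm|^{10}(p,T)$, as required.
\end{proof}

\subsection{Pseudolocality from reduced volume}

\begin{theorem}\label{thm:volume}
For $n\ge2$ and $\alpha>0$ there exists $\delta(n,\alpha)\in(0,1)$ such that the following holds. If a complete Ricci flow on $M^n\times[0,T]$ has scalar curvature bounded below and $\cV\ge1-\delta$ on $M\times(0,T]$, then $|\Rm|\le\alpha/t$ on $M\times(0,T]$.
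\end{theorem}

\begin{proof}
Let $\Sc\ge-K_*$, and put $\theta=\min\{\alpha,1\}/8$. By Proposition~\ref{prop:gap}, we can choose $\delta(n,\alpha)$ so that for $0<r\le\sqrt t$,
\begin{equation}\label{eq:step}
|\Rm|(x,t)>\theta r^{-2}\quad\Longrightarrow\quad\max_{P(x,t,r)}|\Rm|>r^{-2}.
\end{equation}

Suppose that $|\Rm|(x_0,t_0)>\alpha/t_0$, and set $r_k=2^{-k-1}\sqrt{t_0}$. We construct points $(x_k,t_k)$ with
\[
|\Rm|(x_k,t_k)>\theta r_k^{-2},\qquad t_k\ge t_0-\sum_{j<k}r_j^2\ge\tfrac23t_0\ge r_k^2 .
\]
These conditions hold for $k=0$. Given $(x_k,t_k)$, the compact set of points in $P(x_k,t_k,r_k)$ where $|\Rm|\ge r_k^{-2}$ is nonempty by \eqref{eq:step}. Let $(x_{k+1},t_{k+1})$ be a point of this set with the largest time. Since $r_k^{-2}>\theta r_{k+1}^{-2}$, the induction continues.

Join $(x_k,t_k)$ to $(x_{k+1},t_k)$ by a minimizing $g(t_k)$-geodesic, and then move backward in time at $x_{k+1}$ to $t_{k+1}$. By the choice of $t_{k+1}$, we have $|\Rm|<r_k^{-2}$ on $\{x_{k+1}\}\times(t_{k+1},t_k]$. So the integral in Proposition~\ref{prop:distance} over this path is at most
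\[
r_k+2r_k^2\sqrt{Cr_k^{-2}+K_*},
\]
which is summable in $k$. Applying that proposition with $p=x_0$ to the concatenated paths, we see that $d_{g(t_k)}(x_0,x_k)$ is bounded. Thus all the points $(x_k,t_k)$ lie in a compact subset of $M\times[0,T]$. But $|\Rm|(x_k,t_k)\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=\delta(n,\alpha)$ be given by Theorem~\ref{thm:volume}, and let $\hat T=T_0(n,K,i_0,\delta)$ be given by Lemma~\ref{lem:lower}. By Lemma~\ref{lem:max}, $\Sc\ge-nK$ along the flow. By Lemma~\ref{lem:lower}, $\cV\ge1-\delta$ on $M\times(0,\min\{\hat T,T\}]$. Now apply Theorem~\ref{thm:volume} on this time interval.
\end{proof}

\begin{remark}
The same proof gives the entropy version \cite[Theorem~4.3]{HP1}, in which \eqref{eq:initial} is replaced by $\Sc_{g_0}\ge-K_*$ and a bound $\mu(g_0,\tau)\ge-\omega(\tau)$ for small $\tau$, where $\omega(\tau)\to0$ as $\tau\to0$. Indeed, use the normalization of $\psi=\eta e^{-\ell/2}$ as a test function for Perelman's $\mu(g_0,T)$. Then \eqref{eq:test} and Jensen's inequality give
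\[
\mu(g_0,T)\le\log\cV(p,T)+4T\,\frac{\int|\nabla\eta|^2e^{-\ell}\,d\mu}{\int\eta^2e^{-\ell}\,d\mu}.
\]
Letting $\eta$ increase to $1$ with $\sup|\nabla\eta|\to0$, we get $\cV(p,T)\ge e^{\mu(g_0,T)}$. This replaces Lemma~\ref{lem:lower}.
\end{remark}

\section{Strong uniqueness}\label{sec:unique}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
We follow \cite[Section~5]{HP1} for the first two statements. Two complete Ricci flows with the same initial metric and with $|\Rm|\le C/t$ coincide. This is due to Lee \cite[Theorem~1.1]{Lee}, and to Hamilton \cite{Ham82} when $M$ is compact. So the first statement follows from Theorem~\ref{thm:main} with $\alpha=1$. For the second, compare with the stationary flow on successive time intervals of length $\hat T$.

The third statement needs no uniqueness theorem. Passing to the universal cover, we may assume that $g_0$ is Euclidean. For every $\lambda>0$, the flow $\lambda^{-1}g(\lambda t)$ satisfies \eqref{eq:initial} with $K=0$ and $i_0=1$. Hence $|\Rm|_{g(t)}\le\alpha/t$ for $0<t\le\min\{\lambda\hat T(n,\alpha,0,1),T\}$. Letting $\lambda\to\infty$ and then $\alpha\to0$, we conclude that every $g(t)$ is flat. Therefore $\partial_tg=0$.
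\end{proof}

\end{document}
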